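\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IT}{I^{\mathcal{T}}}
\newcommand{\IED}{I^{\mathcal{ED}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AAa}{\mathcal{A}}
\newcommand{\KKk}{\mathcal{K}}

\begin{document}

\title[Entropy of transitive maps on Peano continua]
{Topological entropy of transitive maps on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

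\subjclass[2020]{Primary 37B40, 37B45; Secondary 37B05, 54F50}
\keywords{Topological entropy, mixing, exact map, dendrite, Peano continuum.}

\begin{abstract}
We prove that every non-degenerate Peano continuum other than a tree carries mixing maps of arbitrarily small entropy, and we determine when a transitive map of zero entropy exists. For exactly Devaney chaotic maps on such a continuum the infimum of entropies is either zero or infinite, and a simple topological condition decides which. In particular, we answer Baldwin's question on dendrites and prove \v Spitalsk\'y's conjecture on totally regular continua.
\end{abstract}

\maketitle

\section{Introduction}

How much topological entropy does transitivity force on a given compact metric space $X$? Following \cite{Sp2}, we write $h(f)$ for the entropy of a continuous map $f:X\to X$ and put
\begin{align*}
 \IT(X)&=\inf\{h(f):\ f \text{ is transitive}\},\\
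 \IED(X)&=\inf\{h(f):\ f \text{ is exactly Devaney chaotic}\}.
\end{align*}
Blokh \cite{Blo} found that $\IT([0,1])=(1/2)\log 2$. A tree with $n$ end points satisfies $\IT\ge(1/n)\log2$ by Alsed\`a, Baldwin, Llibre and Misiurewicz \cite{ABLM}, while both infima vanish on all other graphs \cite{ARR}. Baldwin asked what happens on dendrites.

\begin{problem}[\cite{Bal}]
Does $\IT(X)$ vanish whenever $X$ is a non-degenerate dendrite other than a tree?
\end{problem}

The closest earlier results are due to \v Spitalsk\'y. In \cite{Sp2} he proved that $\IED(X)=0$ for dendrites whose free arcs do not all lie in one subtree. In \cite{Sp1} he proved the same for totally regular continua having a non-disconnecting free arc or arbitrarily large generalized stars, and he conjectured it for all totally regular continua except trees. Later Byszewski, Falniowski and Kwietniak \cite{BFK}, modifying an example of Hoehn and Mouron \cite{HM}, obtained a weakly mixing, non-mixing map of zero entropy on the universal dendrite. Kwietniak, Oprocha and Tomaszewski \cite{KOT} realized every positive entropy by mixing maps of the Gehman dendrite.

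For general Peano continua, Karasov\'a and Vejnar \cite{KV} showed that exactly Devaney chaotic maps always exist. Karasov\'a, Kowalewski and Oprocha \cite{KKO} constructed mixing non-exact maps and asked for the infimum of entropy on a given Peano continuum.

We compute $\IT(X)$ and $\IED(X)$ for every Peano continuum which is not a tree.

\begin{theoremA}\label{T:A}
Let $X$ be a non-degenerate Peano continuum which is not a tree. Then $X$ admits mixing maps with dense periodic points and arbitrarily small entropy, so
$$\IT(X)=0.$$
The infimum is attained if and only if $X$ is a circle or has no free arc. If $X$ has no free arc, it is attained by a mixing map.
\end{theoremA}

For exact maps an obstruction appears, and it is the only one.

\begin{theoremA}\label{T:B}
Let $X$ be a non-degenerate Peano continuum which is not a tree. If $X$ has both a free arc and a non-empty open set containing only countably many local cut points, then every exact map on $X$ has infinite entropy. In all other cases
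$$\IED(X)=0.$$
\end{theoremA}

For instance, a disc with an arc attached at one end has $\IT=0$ and $\IED=\infty$. Exact maps have positive entropy (see e.g.~\cite{KM}), so the value $\IED(X)=0$ is never attained. The obstruction cannot occur on totally regular continua, and this settles Baldwin's problem and \v Spitalsk\'y's conjecture.

\begin{corollaryA}\label{C:C}
If $X$ is a non-degenerate totally regular continuum, in particular a dendrite, and $X$ is not a tree, then $\IT(X)=\IED(X)=0$.
\end{corollaryA}

The construction in \cite{Sp2} starts from a Markov map on a subtree. Ours starts from a map all of whose orbits end in one fixed point, and makes it mixing by infinitely many small perturbations. Several ingredients have precedents. Keeping entropy small by long delays is the principle of \cite{Sp1,Sp2}, and our bookkeeping resembles the rome method of \cite{BGMY}. Maps which are locally constant on a dense set are used in \cite{KV}, and a dense set of points falling into a fixed point is a feature of \cite{HM,BFK}. The obstruction in Theorem~\ref{T:B} was suggested by Bobok's theorem \cite{Bob} on interval maps with large level sets.

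Section~\ref{S:prelim} collects facts on entropy, variation and local cut points. Section~\ref{S:tame} develops the perturbation technique, and Section~\ref{S:small} applies it in three constructions. Section~\ref{S:final} establishes the obstruction and completes the proofs of the results above.

\section{Preliminaries}\label{S:prelim}

We write $I=[0,1]$ and denote composition by juxtaposition. Maps are continuous, and countable sets may be finite. A map $f:X\to X$ is \emph{transitive} (\emph{mixing}) if for all non-empty open $U,V$ we have $f^n(U)\cap V\ne\emptyset$ for some $n\ge1$ (for all large $n$). It is \emph{exact} if every non-empty open set is mapped onto $X$ by some iterate. An exact map with dense periodic points on an infinite space is \emph{exactly Devaney chaotic}. An arc in $X$ is \emph{free} if its non-end points form an open subset of $X$.

\subsection{Entropy}
We use the variational principle for ergodic measures. It gives $h(f)=0$ whenever every orbit ends in a given fixed point. For a finite partition $\xi$ put $\xi^n=\bigvee_{k<n}f^{-k}\xi$. The Shannon--McMillan--Breiman theorem implies the following.
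\begin{enumerate}
\item[(S)] If $\mu$ is ergodic, $c>0$, and for each $n$ some $a_n$ atoms of $\xi^n$ have total measure at least $c$, then $h_\mu(f,\xi)\le\limsup\frac1n\log a_n$.
\end{enumerate}
We also need a consequence of the dichotomy of Dirb\'ak, Snoha and \v Spitalsk\'y.

\begin{theorem}[\cite{DSS}]\label{T:DSS}
If a continuum has a free arc and is not a circle, then every transitive map on it has positive entropy and dense periodic points.
\end{theorem}

\begin{lemma}\label{L:limit}
Suppose that selfmaps $f_1,f_2,\dots$ of a compact metric space, all with entropy at most $a$, are chosen successively, and that $f_{k+1}$ can always be taken arbitrarily close to $f_k$. Then they can be chosen to converge uniformly to a map $f$ with $h(f)\le a$.
\end{lemma}
\begin{proof}
Fix finite open covers $\mathcal U_k$ with mesh tending to zero. The least cardinality of a subcover of $\bigvee_{j<n}g^{-j}\mathcal U_k$ does not increase under sufficiently small perturbations of $g$. Since $h(g,\mathcal U_k)$ is an infimum over $n$, the set $O_k=\{g: h(g,\mathcal U_k)<a+1/k\}$ is open. Take nested closed balls $\mathcal B_k\subseteq O_k$ centered at $f_k$ with radii tending to zero, choosing $f_{k+1}$ in the interior of $\mathcal B_k$. The limit $f$ satisfies $h(f)=\lim_k h(f,\mathcal U_k)\le a$.
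\end{proof}

\subsection{Functions on the interval}
Recall Banach's formula $\Var(v)=\int\#v^{-1}(s)\,ds$ for continuous $v:I\to\mathbb R$. For a map $u:I\to I$ put
$$N(u)=\sup\{\Var(vu):\ v:I\to\mathbb R\text{ continuous},\ \Var(v)\le1\}.$$
Then $\Var(u)\le N(u)$ and $\Var(vu)\le N(u)\Var(v)$, where $0\cdot\infty=0$. The quantity $N$ vanishes on constants and does not increase under composition with monotone maps. Like variation, it is countably subadditive under concatenation and lower semicontinuous under uniform convergence.

A map is \emph{essentially $m$-to-one} if all but countably many points have at most $m$ preimages. For such $u$, Banach's formula gives $N(u)\le m$. A \emph{staircase} is a continuous non-decreasing surjection $I\to I$.

\begin{lemma}\label{L:stair}
Let $C,T\subseteq I$ be countable, with $T$ dense and $0,1\in T$. There is a staircase $\theta$ which is locally constant at each point of $C$ and satisfies $\theta(C)\subseteq T$. Given any function $R:T\to C$, we may also require that each $t\in T$ is sent to $\{0,1\}$ by some iterate of $\theta R$.
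\end{lemma}
\begin{proof}
We may assume that $C$ is dense and that $R$ is given. We build a growing finite family of disjoint closed intervals, whose end points other than $0,1$ lie outside $C$. They carry labels from $T$, increasing from left to right. Begin with an interval at $0$ labelled $0$ and an interval at $1$ labelled $1$, and alternate two moves.

The first move covers the next point of $C$, by enlarging an adjacent interval if necessary. The second move takes the next unused $t\in T$, covers $R(t)$ as in the first move, and only then creates a new interval labelled $t$ in the appropriate gap.

In the end the labels define a monotone function with dense domain and dense range. It extends to a staircase $\theta$. For $t\ne0,1$ the label $\theta R(t)$ was introduced before $t$, which proves the last assertion.
\end{proof}

\subsection{Peano continua}
From now on $X$ is a non-degenerate Peano (that is, locally connected) continuum; see \cite{Nad} for standard facts. By \cite{Bing} we may fix a convex metric $d$ on it. Then any two points are joined by a geodesic, which we parametrize by $I$ with constant speed, and the open balls $B(x,r)$ are arcwise connected. A \emph{path} is a map $I\to X$, and a \emph{loop} is a path with equal ends. A path $\alpha$ \emph{runs along} $\beta$ if $\alpha=\beta\theta$ for a staircase $\theta$.

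\begin{lemma}\label{L:fill}
Let $Z$ be a Peano continuum and let $J\subseteq Z$ be an arc from $p$ to $q$, or a single point $p=q$. There is a path $\sigma$ from $p$ to $q$ with $\sigma(I)=Z$ such that
\begin{enumerate}
\item[(a)] $N(b\sigma)\le4$ for every essentially $2$-to-one map $b:Z\to I$;
\item[(b)] $u\sigma$ is non-decreasing for every map $u:Z\to I$ which is non-decreasing along $J$ and locally constant on $Z\setminus J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $Z$ a convex metric of diameter at most $1$. We construct $2^{-k}$-dense trees $T_k$, starting from $T_0=J$. Take the points of a finite $2^{-k-1}$-dense set one at a time. From each, follow a geodesic towards a nearest point of $T_k$ until it meets the tree built so far, and add this arc. This gives $T_{k+1}$. The distance to $T_k$ decreases at unit speed along the added arcs, so the trees attached to $T_k$ have height at most $2^{-k}$.

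Let $\sigma_0$ parametrize $J$. Obtain $\sigma_{k+1}$ from $\sigma_k$ by pausing very briefly at one visit to the root of each attached tree and walking once around that tree. We can arrange $d(\sigma_k,\sigma_{k+1})\le2^{1-k}$, so the paths converge to a surjection $\sigma$. Each $\sigma_k$ is essentially $2$-to-one, so $N(b\sigma_k)\le4$, and (a) follows. A map $u$ as in (b) is constant on every attached tree. Hence all $u\sigma_k$ are non-decreasing, and so is $u\sigma$.
\end{proof}

\subsection{Local cut points and gates}
A point is a \emph{local cut point} if it disconnects one of its connected open neighborhoods. It then disconnects all smaller ones. Removing finitely many points, none of which is a local cut point, from a connected open set leaves it connected. We consider the condition
\begin{enumerate}
\item[(L)] every non-empty open subset of $X$ contains uncountably many local cut points.
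\end{enumerate}

A \emph{gate} is a compact set $P\subseteq X$, together with an arc $J\subseteq P$ from $p$ to $q$ and a map $u:P\to I$, such that $P\setminus\{p,q\}$ is open in $X$, $u(p)=0$, $u(q)=1$, and $u$ is non-decreasing along $J$ and locally constant on $P\setminus J$. Such a map $u$ is essentially one-to-one. Mapping the rest of $X$ into $J$ by Tietze's theorem shows that $P$ is a retract of $X$, hence a Peano continuum.

\begin{lemma}\label{L:gate}
Under \textup{(L)}, every non-empty open set $U$ contains a gate.
\end{lemma}
\begin{proof}
Using a countable base, find a connected open $V\subseteq U$ with uncountably many cut points. By separability there are two points which are separated in $V$ by each point of an uncountable set $E$. Join them by an arc $J_0\subseteq V$, so that $E\subseteq J_0$. Take a monotone surjection $u:J_0\to I$ which is constant on the components of $J_0\setminus\overline E$.

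Let $W$ be a component of $V\setminus J_0$. Its boundary in $V$ is a non-empty subset of $J_0$, and no point of $E$ lies strictly between two points of this boundary. So $u$ is constant on the boundary, and we extend $u$ to $W$ by that constant. The extension is continuous on $V$, because $u(O)=u(O\cap J_0)$ for each connected open $O\subseteq V$ meeting $J_0$. It is essentially one-to-one.

Choose an open $V'\supseteq J_0$ with $\overline{V'}\subseteq V$. The set $u(\partial V')$ is finite. Take $s<t$ in $I$, each having a single preimage, with $[s,t]\cap u(\partial V')=\emptyset$. After rescaling $u$, the set $V'\cap u^{-1}[s,t]$ is a gate.
\end{proof}

The next lemma is the place where graphs must be excluded.

\begin{lemma}\label{L:pieces}
Suppose that $X$ satisfies \textup{(L)} and is not a graph. Then there are a point $o$ and disjoint gates $P_1,P_2,\dots$, with ends $p_n,q_n$, which miss $o$, converge to $o$, and have the following property. For one of the two choices
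\begin{enumerate}
\item[(a)] $P_n^\circ=P_n\setminus\{p_n\}$ for all $n$,
\item[(b)] $P_n^\circ=P_n\setminus\{p_n,q_n\}$ for all $n$,
\end{enumerate}
the sets $P_n^\circ$ are open and $X_*=X\setminus\bigcup_nP_n^\circ$ is a Peano continuum.
\end{lemma}
\begin{proof}
Some point $o$ has no neighborhood contained in a tree $T\subseteq X$. Otherwise $X$ would be locally a finite star, hence a graph. We claim that each ball $B=B(o,r)$ contains a gate $P\not\ni o$ such that either
\begin{enumerate}
\item[(a$'$)] $P\setminus\{p\}$ is open, or
\item[(b$'$)] $p$ and $q$ are joined by an arc in $B$ missing $P\setminus\{p,q\}$.
\end{enumerate}

Cover the possibly empty sphere $S=\{x:d(o,x)=2r/3\}$ by finitely many balls of radius $r/4$ centered in $S$. Take a tree $T\subseteq B$ containing $o$ and the centers. The union $H$ of $T$ and these balls is an arcwise connected subset of $B$. Choose a gate $P$ in the non-empty open set $B(o,r/3)\setminus T$. It misses $H$. A geodesic from $o$ to a point of $P$ first meets $P$ at one of its ends. By symmetry we may assume that this end is $p$.

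The closed set $Y=X\setminus(P\setminus\{p,q\})$ has finite boundary, so it is locally arcwise connected. Thus the arc component $Z$ of $q$ in $Y$ is closed and open in $Y$. If $Z$ meets $S\cup\{p\}$, follow an arc in $Z$ from $q$ to its first point in this set. Together with $H$ and the geodesic, this gives (b$'$). Otherwise $Z\subseteq B\setminus\{o\}$, and $P\cup Z$, with $u=1$ on $Z$, is a gate satisfying (a$'$). This proves the claim.

Now choose such gates $P_n\subseteq B(o,r_n)$, where $r_n\le2^{-n}$ and $B(o,r_n)$ misses the earlier gates. Passing to a subsequence, we may assume that all have the same type. There are retractions $\rho_n:X\to X\setminus P_n^\circ$ with $\rho_n(P_n)\subseteq B(o,r_n)$: send $P_n$ to $p_n$, or onto the arc from (b$'$). The compositions $\rho_n\cdots\rho_1$ omit $P_1^\circ,\dots,P_n^\circ$ and converge uniformly. Their limit is a retraction of $X$ onto $X_*$.
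\end{proof}

\section{Tame maps and their perturbations}\label{S:tame}

A \emph{frame} consists of a point $o$, a countable dense set $Q\ni o$ and a countable family $\AAa$ of paths, subject to two conditions. First, $\AAa$ contains a chosen geodesic $[x,y]$ from $x$ to $y$ for all $x,y\in Q$. Second, for each $\alpha\in\AAa$ the set $\alpha^{-1}(Q)$ is dense in $I$ and contains $0,1$. Any countable set and countable family of paths can be enlarged to a frame by alternately adding points and geodesics. Throughout this section a frame and a number $\lambda>1$ are fixed.

\begin{definition}
A map $f:X\to X$ is \emph{tame} if $f(o)=o$, $f(Q)\subseteq Q$, each point of $Q$ is eventually mapped to $o$, and $f$ is locally constant at each point of $Q\setminus\{o\}$.

A \emph{bump} is a map $b:X\to I$ which vanishes near $o$, equals $1$ on a non-empty open set, and satisfies $N(b\alpha)<\infty$ for all $\alpha\in\AAa$.
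\end{definition}

We call $f'$ a \emph{modification} of a tame map $f$ if $f'=f$ outside $f^{-1}(Q)$. Successive modifications of $f$, and their limits, are again modifications of $f$. An orbit segment ending outside $Q$ never meets $Q$, so for every modification
\begin{equation}\label{E:persist}
 (f')^k(U)\supseteq f^k(U)\setminus Q\qquad(U\subseteq X,\ k\ge0).
\end{equation}
For a path $\alpha$ and a bump $c$ put
$$G_f(\alpha,c)=\sum_{n\ge0}\lambda^{-n}N(cf^n\alpha).$$

\subsection{Spikes}
Our basic perturbation makes a map which was constant on an open set traverse a loop there.

\begin{lemma}\label{L:spike}
Let $f$ be tame and equal to a constant $y$ on an open set $B\not\ni o$. Let $b$ be a bump with $\supp b\subseteq B$, and let $\gamma$ be a loop at $y$ with $\gamma^{-1}(Q)$ dense. For a suitable staircase $\theta$, the map
$$f'=\gamma\theta b\ \text{ on }B,\qquad f'=f\ \text{ on }X\setminus B$$
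is a tame modification of $f$. If moreover $G_f(\gamma,b)\le1/2$, then
\begin{equation}\label{E:rankone}
 G_{f'}(\alpha,c)\le G_f(\alpha,c)+2\,G_f(\alpha,b)\,G_f(\gamma,c)
\end{equation}
for all paths $\alpha$ and bumps $c$, and $h(f')\le\max\{h(f),\log\lambda\}$.
\end{lemma}
We say that $f'$ is obtained by \emph{adding the spike} $(b,\gamma)$.

\begin{proof}
Note that $y\in Q$. The $f$-orbit of $y$ misses $B$, for otherwise $y$ would be periodic, hence equal to $o$, and $o$ would lie in $B$. Take a countable dense $T\subseteq\gamma^{-1}(Q)$ containing $0,1$. For $t\in T$ let $R(t)$ be the first non-zero value of $b$ along the $f$-orbit of $\gamma(t)$, and let $R(t)=0$ if there is none. Obtain $\theta$ from Lemma~\ref{L:stair} with $C=b(Q)$.

Then $f'$ is a continuous modification of $f$ which fixes $o$, preserves $Q$ and is locally constant at the points of $Q\setminus\{o\}$. Consider the $f'$-orbit of a point of $Q$. The values of $\theta b$ at its successive visits to $\{b>0\}$ are obtained by iterating $\theta R$. Once the value is $0$ or $1$, the orbit passes to $y$ and makes no further visit. So there are finitely many visits, and afterwards the orbit follows $f$ to $o$. Thus $f'$ is tame.

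For each continuous $\phi:X\to\mathbb R$ we have, on the whole of $X$,
$$\phi f'=\phi f+\phi\gamma\theta b-\phi(y).$$
Telescoping gives
$$\phi(f')^n=\phi f^n+\sum_{k<n}\phi(f')^{n-1-k}\gamma\theta bf^k+\text{const}.$$
Take $\phi=vc$ with $\Var(v)\le1$, compose with $\alpha$ and estimate the variation. We get
$$N(c(f')^n\alpha)\le N(cf^n\alpha)+\sum_{k<n}N(bf^k\alpha)\,N(c(f')^{n-1-k}\gamma).$$
Let $S_M(\alpha)$ be the sum of the first $M$ terms of $G_{f'}(\alpha,c)$. Then
$$S_{M+1}(\alpha)\le G_f(\alpha,c)+G_f(\alpha,b)S_M(\gamma).$$
If $G_f(\gamma,b)\le1/2$, induction gives $S_M(\gamma)\le2G_f(\gamma,c)$, and \eqref{E:rankone} follows. In particular $G_{f'}(\gamma,b)\le1$.

Let $\mu$ be an ergodic measure of $f'$. If $\mu\{b>0\}=0$, then $f=f'$ almost everywhere, so $h_\mu(f')\le h(f)$. Assume that $\mu\{b>0\}>0$. Then $\mu(\gamma(I))>0$ by invariance. By Banach's formula,
$$\sum_n\lambda^{-n}\,\#(b(f')^n\gamma)^{-1}(s)<\infty$$
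for almost every $s\in I$. Choose a dense sequence $s_1,s_2,\dots$ of such levels, and let $\xi_r$ be the partition generated by the sets $\{b<s_i\}$, $i\le r$. There are $O(\lambda^n)$ parameters $t$ with $b(f')^k\gamma(t)=s_i$ for some $k<n$ and $i\le r$. Between consecutive ones, $\gamma$ stays in one atom of $\xi_r^n$. Hence $h_\mu(f',\xi_r)\le\log\lambda$ by (S).

In the natural extension, almost every orbit $(x_n)_{n\in\mathbb Z}$ has $b(x_n)>0$ for arbitrarily negative $n$, and for these $n$ we have $x_{n+1}=\gamma\theta b(x_n)$. So the sequence $(b(x_n))_{n\in\mathbb Z}$ determines the orbit. The increasing partitions $\xi_r$ and their translates therefore generate, and $h_\mu(f')=\sup_rh_\mu(f',\xi_r)\le\log\lambda$.
\end{proof}

\subsection{Ladders}
To use Lemma~\ref{L:spike} we need short loops which become large only after a long delay.

\begin{definition}
A \emph{ladder} for a tame map $F$ is a sequence $(\gamma_n)_{n\ge0}$ of paths starting at $o$ such that
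\begin{enumerate}
\item[(a)] each $\gamma_n^{-1}(Q)$ is dense, and $\diam\gamma_n(I)\to0$;
\item[(b)] $F\gamma_{n+1}$ runs along $\gamma_n$ for all $n$, and $F^k\gamma_0$ is constant for some $k$;
\item[(c)] $N(cF^k\gamma_n)<\infty$ for all $k,n\ge0$ and all bumps $c$.
\end{enumerate}
Its \emph{trace} is the compact set $L=\bigcup_n\gamma_n(I)$.
\end{definition}

A set is \emph{$f$-thin} if it lies in a closed, nowhere dense, $f$-invariant set.

\begin{proposition}\label{P:ladder}
Suppose that each non-empty open set contains the support of a bump. Let $F$ be a tame map with $h(F)=0$, and let countably many ladders for $F$ be given. Then there is a map $f$ with $h(f)\le\log\lambda$ such that, for each of their traces $L$ and each non-empty open $U$,
\begin{equation}\label{E:cover}
 f^k(U)\supseteq L\setminus Q\qquad\text{for all large }k.
\end{equation}
If $X$ has no free arc and each trace is $F$-thin, we can achieve $h(f)=0$.
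\end{proposition}

\begin{proof}
For a ladder $(\gamma_n)$ let $\delta_M$ be the loop at $o$ which goes out and back along $\gamma_M,\gamma_{M+1},\dots$ in turn. Let $c$ be a bump. All $G_F(\gamma_n,c)$ are finite. For large $n$ we have $c\gamma_n=0$, so $G_F(\gamma_n,c)\le\lambda^{-1}G_F(\gamma_{n-1},c)$. Since $G_F(\delta_M,c)\le2\sum_{n\ge M}G_F(\gamma_n,c)$, the map $g=F$ satisfies
\begin{equation}\label{E:good}
 G_g(\delta_M,c)<\infty\quad\text{for all }M,\qquad\lim_{M\to\infty}G_g(\delta_M,c)=0
\end{equation}
for all the given ladders and all bumps $c$. Call a tame modification $g$ of $F$ \emph{good} if it has this property and $h(g)\le\log\lambda$.

Fix a good $g$, one ladder, a non-empty open $U$ and $\eps>0$. We shall find a good modification of $g$ which is $\eps$-close to $g$ and satisfies \eqref{E:cover} for this pair $L,U$. This suffices: we treat in turn all pairs with $U$ in a countable base, and apply Lemma~\ref{L:limit} and \eqref{E:persist}.

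Pick $x_0\in U\cap Q\setminus\{o\}$, put $x_j=g^j(x_0)$, and let $m$ be least with $x_m=o$. For $j<m$ choose disjoint balls $B_j\not\ni o$ about $x_j$, of radius less than $\eps$, on which $g$ is constant, with $B_0\subseteq U$. Choose a bump $b_j$ supported in $B_j\setminus\{x_j\}$. Let $\beta_j$ be the loop in $B_j$ which follows the chosen geodesic from $x_j$ to a point of $Q\cap b_j^{-1}(1)$ and returns the same way. Finally put $\beta_m=\delta_M$, with $M$ so large that this loop has diameter less than $\eps$.

Let $g_m=g$. For $j=m-1,\dots,0$ obtain $g_j$ from $g_{j+1}$ by adding the spike $(b_j,\beta_{j+1})$ on $B_j$. Then $g_0$ is $\eps$-close to $g$ and maps $\beta_j(I)$ onto $\beta_{j+1}(I)$. Thus $g_0^m(U)\supseteq\delta_M(I)$. Since $F^k(\delta_M(I))\supseteq L$ for all $k\ge M$, \eqref{E:persist} shows that $g_0$ satisfies \eqref{E:cover}.

We check that $g_0$ is good when $M$ is large. As $g_{j+1}$ is constant on $B_j$, we have $G_{g_{j+1}}(\beta_j,c)=N(c\beta_j)<\infty$ for each bump $c$. So, provided that
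\begin{equation}\label{E:half}
 G_{g_{j+1}}(\beta_{j+1},b_j)\le1/2,
\end{equation}
inequality \eqref{E:rankone} gives
\begin{equation}\label{E:step}
 G_{g_j}(\beta_j,c)\le N(c\beta_j)+2N(b_j\beta_j)\,G_{g_{j+1}}(\beta_{j+1},c).
\end{equation}
The first term on the right vanishes for $c=b_i$, $i<j$. By \eqref{E:good} we can choose $M$ so that
$$G_g(\delta_M,b_i)\prod_{i<j<m}2N(b_j\beta_j)\le1/2\qquad\text{for all }i<m.$$
Downward induction now gives \eqref{E:half} and \eqref{E:step} for every $j<m$. In particular all $G_{g_j}(\beta_j,c)$ are finite. By Lemma~\ref{L:spike}, each of the $m$ spikes therefore preserves both \eqref{E:good} and the entropy bound. This proves the first assertion.

For the second, call a tame modification $g$ of $F$ good if $h(g)=0$ and each trace is $g$-thin. Suppose that a spike $(b,\gamma)$ is added to such a map, where $\gamma(I)$ lies in a closed nowhere dense invariant set $H$ disjoint from $\supp b$. Each new orbit meets $\supp b$ at most once. So every invariant measure of the new map is $g$-invariant, and the entropy remains zero. Thin sets remain thin, since we can add $H$ to the invariant sets containing them.

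Now repeat the construction above, choosing $M$ first and then $b_j,\beta_j$ in the order $j=m-1,\dots,0$. The loop $\beta_m$ is $g_m$-thin. If $\beta_{j+1}$ is $g_{j+1}$-thin, we can choose $\supp b_j$ disjoint from a corresponding set $H$. The arc $\beta_j(I)$ is nowhere dense, and $g_{j+1}$ maps it to a point with finite orbit. So it is $g_{j+1}$-thin, and hence $g_j$-thin. Thus $g_0$ is good, and we finish by Lemma~\ref{L:limit} with $a=0$.
\end{proof}

\subsection{Cantor spikes}\label{SS:cantor}
Here we assume that $\AAa=\{\alpha_1,\alpha_2,\dots\}$ consists just of the chosen geodesics. Put
$$A_k=\{o\}\cup\alpha_1(I)\cup\dots\cup\alpha_k(I)\quad(k\ge0),\qquad A=\bigcup_kA_k\supseteq Q.$$
A tame map is \emph{descending} if it maps $A_k$ into $A_{k-1}$ for all $k\ge1$.

\begin{lemma}\label{L:radial}
If $0<r<d(z,o)$, there is a bump supported in $B(z,r)$ which is a non-increasing function of $d(z,\cdot)$ and equals $1$ near $z$.
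\end{lemma}
\begin{proof}
The functions $u_k=d(z,\alpha_k(\cdot))$ are Lipschitz. By Banach's formula there are numbers $M_k$ such that the sets $\{s:\#u_k^{-1}(s)>M_k\}$ have total measure less than $r$. Take a Cantor set $C\subseteq(0,r)$ missing all of them. Let $\kappa$ be a continuous function decreasing from $1$ to $0$ and locally constant off $C$. Then $\kappa u_k$ is essentially $M_k$-to-one, so $\kappa(d(z,\cdot))$ is the required bump.
\end{proof}

Let $\Sigma=\{0,1\}^{\mathbb N}$, ordered lexicographically. For a finite word $w$, let $[w]$ be its cylinder and let $w^-$ be $w$ without its last letter. A \emph{net} is a family $(y_w)$ of points of $Q$, indexed by finite words, such that $y_{\omega_1\dots\omega_n}$ converges uniformly in $\omega\in\Sigma$. Its \emph{limit} is the resulting map $\Sigma\to X$. Every map of $\Sigma$ into an open ball is the limit of a net in that ball.

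In one application we shall need a \emph{coding}. By this we mean a surjection $\pi:\Sigma\to X$ such that $\pi^{-1}(o)=\{0^\infty\}$ and $Q\cap\Omega$ is dense, where $\Omega$ is the set of points with exactly one preimage. A set $K$ has \emph{depth} $l$ if $\pi^{-1}(K)\subseteq[0^l1]$.

\begin{lemma}\label{L:cantor}
Let $f$ be descending and equal to a constant $y$ on a ball $B$ about $x\in Q$ which contains no free arc. Let $(y_w)$ be a net with limit $g$, and let $k_0\ge0$. Then there are a closed ball $D\subseteq B\setminus A_{k_0}$, a net $(x_w)$ in $D$ whose limit $e$ is a homeomorphism onto a set $K\subseteq D\setminus A$, and a descending map $f'$, with the following properties. Write
$$\sigma_w=[x_{w^-},x_w],\quad\tau_w=[y_{w^-},y_w],\qquad\text{where }x_{\emptyset^-}=x,\ y_{\emptyset^-}=y.$$
\begin{enumerate}
\item[(a)] $f'=f$ off $D$, $f'e=g$ and $f'(D\setminus K)\subseteq A$. If $(y_w)$ lies in $B(y,\eps)$, then $d(f,f')\le2\eps$.
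\item[(b)] $f'\sigma_w$ runs along $\tau_w$ for all $w$, and $\sigma_w(I)\subseteq D$ for $w\ne\emptyset$.
\item[(c)] There are bumps $b_w$, supported in $D\setminus A_{|w|}$, such that for every continuous $\phi:X\to\mathbb R$,
$$\phi f'=\phi f+\sum_w\bigl(\phi\tau_wb_w-\phi(y_{w^-})\bigr)\quad\text{on }A.$$
\item[(d)] If a coding $\pi$ is given, then $K\subseteq\Omega$, $K$ has a depth, and $\pi^{-1}e$ is increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $A_k$ is nowhere dense in $B$. We recursively choose points $x_w\in Q$ and closed balls $D_w$ about them of radius at most $2^{-|w|}$. To start, take $k\ge k_0$ with $x\in A_k$ and $\tau_\emptyset\in\{\alpha_1,\dots,\alpha_k\}$, and choose $D=D_\emptyset\subseteq B\setminus A_k$.

Suppose that $D_w$ is chosen. Compose a bump from Lemma~\ref{L:radial}, centered at $x_w$ and supported in the interior of $D_w$, with a staircase from Lemma~\ref{L:stair}. This gives a bump $b_w$ which is locally constant at all points of $Q$ and satisfies $\tau_wb_w(Q)\subseteq Q$. Let $B_w$ be a ball about $x_w$ on which $b_w=1$. Take $k>|w|$ such that $\sigma_w,\tau_{w0},\tau_{w1}\in\{\alpha_1,\dots,\alpha_k\}$. Pick $z\in Q\cap B_w\setminus A_k$. Then pick $z'\in Q\cap B_w\setminus A_k$ which is off $[x_w,z]$ and closer to $x_w$ than $z$. Thus $z$ is also off $[x_w,z']$. Take disjoint small closed balls about $z,z'$ in $B_w\setminus A_k$, each missing the geodesic which leads to the other. Name them $D_{w0},D_{w1}$, in either order.

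For (d), take all centers in $Q\cap\Omega$. Make the balls so small that $D$ has a depth and $\pi^{-1}(D_w)$ lies in a cylinder of length at least $|w|$, with disjoint cylinders for siblings. Name the siblings in increasing order.

The balls $D_w$ define the Cantor set $K$ and the homeomorphism $e$. The set $K$ misses $A$ because $D_w\cap A_{|w|}=\emptyset$. Put $f'=f$ off $D$, $f'=ge^{-1}$ on $K$, and
$$f'=\tau_wb_w\quad\text{on }D_w\setminus(D_{w0}\cup D_{w1}).$$
The maps defined in the same way from the words of length at most $n$ are continuous. They converge uniformly to $f'$ because $(y_w)$ is a net. Properties (a) and (c) are immediate.

The geodesic $\sigma_w$ lies in $B_{w^-}$ (in $B$ if $w=\emptyset$) and misses $D_{w0}$, $D_{w1}$ and the sibling of $D_w$. So $f'\sigma_w=\tau_wb_w\sigma_w$. Here $b_w\sigma_w$ is a staircase, which gives (b).

Finally, $f'$ fixes $o$, preserves $Q$ and is locally constant at the points of $Q\setminus\{o\}$. If $D_w$ meets $A_k$, then $\tau_w(I)\subseteq A_{k-1}$ by construction. Hence $f'(A_k)\subseteq A_{k-1}$, and $f'$ is descending.
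\end{proof}

\section{Small entropy maps on Peano continua}\label{S:small}

We give three constructions. Each begins with a map $F$ whose orbits all end at $o$, but which spreads every neighborhood of $o$ over a dense subset of $X$. Under (L), the map $F$ shifts a sequence of gates and has a ladder with trace $X$. Near a point without nearby free arcs, it shifts a sequence of Cantor sets and has a ladder reaching any given open set. In both cases Proposition~\ref{P:ladder} finishes the work. In the third construction the perturbations themselves are Cantor spikes.

\subsection{Continua with many local cut points}

\begin{proposition}\label{P:L}
If $X$ satisfies \textup{(L)} and is not a graph, then it admits exact maps of arbitrarily small entropy.
\end{proposition}
\begin{proof}
Take $o$, $X_*$ and the gates $P_n$, with their maps $u_n$, from Lemma~\ref{L:pieces}. Let $\gamma_0$ be a loop at $o$ filling $X_*$, given by Lemma~\ref{L:fill}. For $n\ge1$ let $\gamma_n$ follow an arc in $X_*$ from $o$ to $p_n$, and then a path from $p_n$ to $q_n$ filling $P_n$, given by the same lemma. In case (b) of Lemma~\ref{L:pieces}, let it then return to $o$ along an arc in $X_*$. Since $X_*$ is locally arcwise connected, we can arrange $\diam\gamma_n(I)\to0$. Note that $\bigcup_n\gamma_n(I)=X$.

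Take a frame whose paths are the $\gamma_n$ and geodesics. For any gate $P\not\ni o$ with map $u$, put $b=\min\{1,3u,3-3u\}$ on $P$ and $b=0$ elsewhere. This map is essentially $2$-to-one. So $N(b\alpha)\le2$ for geodesics $\alpha$, and $N(b\gamma_n)\le8$. Thus $b$ is a bump, and by Lemma~\ref{L:gate} every non-empty open set contains the support of a bump.

Define
$$F=o\ \text{ on }X_*,\qquad F=\gamma_{n-1}\theta_nu_n\ \text{ on }P_n.$$
Here $\theta_n$ is a staircase which is locally constant at the points of $u_n(Q\cap P_n)$ and sends them into $\gamma_{n-1}^{-1}(Q)$. The two formulas agree on $X_*\cap P_n$, and $F$ is continuous at $o$ since the paths $\gamma_n$ shrink to $o$.

We have $F(P_1)=X_*$ and $F(P_{n+1})\subseteq X_*\cup P_n$, so every orbit ends at $o$. Hence $F$ is tame and $h(F)=0$. The path $F\gamma_0$ is constant, and $F\gamma_{n+1}$ runs along $\gamma_n$ by Lemma~\ref{L:fill}(b). So $(\gamma_n)$ is a ladder with trace $X$.

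For any $\lambda>1$, Proposition~\ref{P:ladder} gives $f$ with $h(f)\le\log\lambda$ such that, for each non-empty open $U$, the compact set $f^k(\overline U)$ eventually contains the dense set $X\setminus Q$. Therefore $f$ is exact.
\end{proof}

\subsection{Continua in which free arcs are not dense}

\begin{proposition}\label{P:mixing}
If some non-empty open subset of $X$ contains no free arc, then $X$ admits mixing maps of arbitrarily small entropy. If $X$ has no free arc at all, it admits a mixing map of zero entropy.
\end{proposition}
\begin{proof}
Choose $o$ in that open set, scale the metric so that $\max d(o,\cdot)=1$, and take a frame as in Subsection~\ref{SS:cantor}. For $n\ge1$ let $(z^n_w)$ be a net in $B(o,2^{2-n})$ whose limit maps $\Sigma$ onto
$$C_n=\{x:\ 2^{-n}\le d(o,x)\le2^{1-n}\}.$$

Start from the constant map $o$, and put $x^0_w=o$ for all $w$ and $K_0=\{o\}$. For $n=1,2,\dots$ apply Lemma~\ref{L:cantor} with $x=y=o$ and the net
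$$y^n_\emptyset=o,\qquad y^n_{0w}=x^{n-1}_w,\qquad y^n_{1w}=z^n_w.$$
Denote the results by $D^n$, $(x^n_w)$, $K_n$, $\sigma^n_w$, $\tau^n_w$, $b^n_w$. In the $n$-th step we use a ball $B\subseteq B(o,2^{-n})$ without free arcs which misses the earlier $D^j$. We take $k_0\ge n$ so large that $A_{k_0}$ contains the earlier geodesics $\sigma^j_\emptyset$.

The changes have disjoint supports shrinking to $o$, and their sizes tend to zero. So the maps converge to a descending map $F$, and $F\sigma^n_w$ runs along $\tau^n_w$ for all $n,w$. The set $F(K_n)=K_{n-1}\cup C_n$ misses $K_j$ for all $j\ge n$, and points outside $\bigcup_{n\ge1}K_n$ are mapped into $A$. So every orbit enters $A$ and ends at $o$. Hence $h(F)=0$.

Let $\alpha\in\AAa$. Only finitely many of the functions $b^n_w\alpha$ are non-zero, and Lemma~\ref{L:cantor}(c) gives
$$N(cF^{k+1}\alpha)\le\sum_{n,w}N(b^n_w\alpha)\,N(cF^k\tau^n_w).$$
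By induction, $N(cF^k\alpha)<\infty$ for all $k$, all $\alpha\in\AAa$ and all bumps $c$.

Given a non-empty open $V$, choose $n,w$ with $y^n_w\in V\setminus\{o\}$. Let $\gamma_0$ be the concatenation of the geodesics $\tau^n_v$ over the prefixes $v$ of $w$. For $j\ge0$ let $\gamma_{j+1}$ be the concatenation of the $\sigma^{n+j}_v$ over the prefixes $v$ of $0^jw$. For all $i\ge1$ the path $\tau^i_\emptyset$ is constant and $\tau^{i+1}_{0v}=\sigma^i_v$. Thus $(\gamma_j)$ is a ladder. Its trace meets $V\setminus Q$, since $\gamma_0$ is a non-constant path ending in $V$.

By Lemma~\ref{L:radial} we may apply Proposition~\ref{P:ladder} to these ladders, with $V$ running through a countable base. The resulting map is mixing. Suppose finally that $X$ has no free arc. If $L$ is the trace of $(\gamma_j)$ and $\gamma_0(I)\subseteq A_k$, then $L\cup A_k$ is compact and $F$-invariant. It is nowhere dense by Baire's theorem. So the last part of Proposition~\ref{P:ladder} applies.
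\end{proof}

\subsection{Exact maps in the absence of free arcs}

\begin{proposition}\label{P:exact}
If $X$ has no free arc, then $\IED(X)=0$.
\end{proposition}
\begin{proof}
Restrict a surjection $\Sigma\to X$ to a minimal closed set on which it is still onto. This set has no isolated points, so it is a Cantor set. We obtain a surjection $\pi:\Sigma\to X$ for which every non-empty open set contains a whole fiber. By Baire's theorem, the set $\Omega$ of points with one preimage is dense. By homogeneity of $\Sigma$ we may assume that $o=\pi(0^\infty)\in\Omega$. Take a frame as in Subsection~\ref{SS:cantor} with $Q\cap\Omega$ dense, so that $\pi$ is a coding. Fix $\lambda>1$.

Starting from the constant map $o$, apply Lemma~\ref{L:cantor} for $n=1,2,\dots$ with $x=y=o$ and $g(\omega)=\pi(0^{n-1}1\omega)$. Use nets and balls $B$ shrinking to $o$, where the $n$-th ball misses the earlier sets $D$ and has its $\pi$-preimage in $[0^n]$. In the limit we get a descending map $F$ and Cantor sets $K_n$ of depth at least $n$ with $F(K_n)=\pi[0^{n-1}1]$. Every map $f$ which agrees with $F$ on $\{o\}\cup\bigcup_nK_n$ satisfies $f(\pi[0^n])\supseteq\pi[0^{n-1}]$, and so
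\begin{equation}\label{E:onto}
 f^M(\pi[0^M])=X\qquad\text{for all }M.
\end{equation}

We call a descending map $f$ \emph{marked} by a family $\KKk$ if the following hold.
\begin{itemize}
\item $\KKk$ consists of the sets $K_n$ and finitely many further Cantor sets. They are disjoint subsets of $\Omega\setminus A$, and each has a depth.
\item $f(X\setminus\bigcup\KKk)\subseteq A$, and $f=F$ on every $K_n$.
\item For each $K\in\KKk$ there is an increasing embedding $\kappa_K:\pi^{-1}(K)\to\Sigma$ with $f\pi=\pi\kappa_K$. Its image is $[0^{n-1}1]$ if $K=K_n$. Otherwise its image is a cylinder $[0^M]$ or a set $\pi^{-1}(K')$ with $K'\in\KKk$.
\end{itemize}
Write $K\to K'$ if the image of $\kappa_K$ contains $\pi^{-1}(K')$; otherwise these two sets are disjoint. Let $Z(K)$ be the sum of $\lambda^{-\text{length}}$ over all walks in this directed graph which end at $K$, including the trivial one. Call $f$ \emph{good} if all $Z(K)$ are finite. The map $F$ is good, since a vertex of depth $l$ has the single predecessor $K_{l+1}$.

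\emph{Good maps have entropy at most $\log\lambda$.} Let $\mu$ be an ergodic measure other than the point mass at $o$. Then $\mu(A)=0$, so almost every orbit stays in $\bigcup\KKk\subseteq\Omega$ and follows a walk. Fix $K\in\KKk$ with $\mu(K)>0$. Let $\xi_r$ partition $\Omega$ by the first $r$ symbols of the $\pi$-preimage. At most $Z(K)\lambda^n$ walks of length $n$ end at $K$. On the codes of the points following one such walk, the first $n$ iterates are increasing. So these points meet at most $1+n2^r$ atoms of $\xi_r^n$. Since $\mu(f^{-n}K)=\mu(K)$, (S) gives $h_\mu(f,\xi_r)\le\log\lambda$. Now let $r\to\infty$.

\emph{The perturbation.} Let $f$ be good, let $U$ be a non-empty open set and let $\eps>0$. Take the orbit $x_0,\dots,x_m=o$ of a point of $U\cap Q\setminus\{o\}$, up to its first visit to $o$. For $j<m$ choose disjoint balls $B_j$ about $x_j$, of radius less than $\eps$, on which $f$ is constant, with $B_0\subseteq U$. We require their closures to miss the compact set $\{o\}\cup\bigcup\KKk$. Let $M$ be so large that $\pi[0^M]\subseteq B(o,\eps)$.

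Apply Lemma~\ref{L:cantor} in $B_{m-1},\dots,B_0$, in this order. The first time use a net in $B(o,\eps)$ with limit $\omega\mapsto\pi(0^M\omega)$. Each later time use the net $(x_w)$ produced by the preceding application. We obtain Cantor sets $V_j\subseteq B_j$ and a map $f'$ marked by $\KKk\cup\{V_0,\dots,V_{m-1}\}$. It agrees with $f$ on $\bigcup\KKk$ and satisfies
$$d(f,f')\le2\eps,\qquad f'(V_j)=V_{j+1}\ \ (j<m-1),\qquad f'(V_{m-1})=\pi[0^M].$$

We claim that $f'$ is good if $M$ was chosen large enough. Let $\Gamma$ be the new graph without the arrows leaving $V_{m-1}$, and let $Z_\Gamma$ denote its walk sums. In $\Gamma$ no arrow leads from a new vertex to an old one, the new vertices form a chain, and each of them has finitely many predecessors. So $Z_\Gamma$ is finite. Moreover, $\Gamma$ is determined by the depths of the $V_j$. These are bounded independently of $M$, because $o\notin\overline{B_j}$. Hence only finitely many graphs $\Gamma$ can occur.

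For each of them, the contribution to $Z_\Gamma(V_{m-1})$ of the walks starting at depth at least $M$ tends to zero as $M\to\infty$. Choose $M$ so that it is at most $1/2$ for all of them. The arrows leaving $V_{m-1}$ end at depth at least $M$. Cutting walks at these arrows gives, for every vertex $K$ of the new graph,
$$Z(K)\le Z_\Gamma(K)+Z_\Gamma(V_{m-1})\Bigl(\sum_{i\ge0}2^{-i}\Bigr)Z_\Gamma(K)<\infty.$$
This proves the claim.

By \eqref{E:onto} we have $(f')^{m+M}(V_0)=X$. Also, $V_0$ lies on a cycle of the graph. Indeed, go backwards from $V_0$ through predecessors of the form $K_{l+1}$. The depth increases at each step, and once it is at least $M$ we can continue backwards through $V_{m-1},\dots,V_0$. The composition of the maps $\kappa_K^{-1}$ along this cycle is an increasing selfmap of the complete lattice $\pi^{-1}(V_0)$, so it has a fixed point. Thus $V_0\subseteq U$ contains a periodic point.

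Both conclusions depend only on the values of $f'$ at $o$ and on the marking sets, which later perturbations leave unchanged. Letting $U$ run through a countable base and applying Lemma~\ref{L:limit}, we obtain an exactly Devaney chaotic map of entropy at most $\log\lambda$.
\end{proof}

\section{Infinite entropy and proofs of the main results}\label{S:final}

Bobok \cite{Bob} proved that an interval map has entropy at least $\log m$ if all points have at least two preimages and all but countably many have at least $m$. The map considered below does not preserve an interval, so we give a direct argument.

\begin{proposition}\label{P:infinite}
Suppose that $X$ has a free arc and a non-empty open set $U$ containing only countably many local cut points. Then every exact map $f:X\to X$ has infinite entropy.
\end{proposition}
\begin{proof}
We may assume that $U$ is connected. Let $J$ be a free arc without its end points, and let $J_0,J_1\subseteq J$ be disjoint arcs. Choose $k$ with $f^k(J_0)=f^k(J_1)=f^k(U)=X$, and put $g=f^{2k}$.

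Suppose that two points $y\ne y'$ of $J$ have only finitely many $f^k$-preimages in $U$, and that none of these is a local cut point. Removing these preimages from $U$ leaves a connected set. Its image is the disconnected set $X\setminus\{y,y'\}$, which is impossible. So all but countably many $y\in J$ have infinitely many $f^k$-preimages in $U$, and hence infinitely many $g$-preimages in each $J_i$.

Fix $m\ge2$. Let $W_r$ be the interior of the set of those $y\in J$ which have, in each $J_i$, at least $m$ preimages under $g$ at mutual distances greater than $1/r$. On $J_i\cap g^{-1}(J)$ we may regard $g$ as a real function. It has only countably many local extreme values, and it is open at each preimage of any other value. Therefore the increasing open sets $W_r$, $r\in\mathbb N$, cover all but countably many points of $J$.

Define a random backward orbit $y_0,y_1,\dots$ of $g$, starting at a fixed $y_0\in J_0$. Given $y_j$, choose $i\in\{0,1\}$ by tossing a fair coin. If $y_j\in\bigcup_rW_r$, take the least $r$ with $y_j\in W_r$ and choose $y_{j+1}$ uniformly among $m$ preimages in $J_i$ as above. Otherwise let $y_{j+1}$ be some preimage in $J_i$. Only countably many points can occur, so no question of measurability arises.

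Let $\mu_n$ be the average of the distributions of $y_0,\dots,y_{n-1}$, and let $\mu$ be a weak limit point. It is carried by $J_0\cup J_1$ and satisfies $g_*(\mu|_{J_i})=\mu/2$ for $i=0,1$. Thus $\mu\{x\}\le\mu\{g(x)\}/2$ for all $x$, so $\mu$ has no atoms. Consequently $\mu(W_r)>3/4$ for some $r$, and then $\mu_n(W_r)>3/4$ for infinitely many $n$. For these $n$, the number $S_n=\#\{j<n:y_j\in W_r\}$ is at least $n/2$ with probability at least $1/2$.

For $z\in X$ let $E_z$ be the event that $d(y_j,g^{n-j}(z))\le1/(2r)$ for $1\le j\le n$. When $y_j\in W_r$, the conditional probability that $y_{j+1}$ falls in a prescribed closed ball of radius $1/(2r)$ is at most $1/m$. Successive conditioning gives $\mathbb E(m^{S_n}\mathbf 1_{E_z})\le1$, and so
$$\mathbb P(E_z\text{ and }S_n\ge n/2)\le m^{-n/2}.$$
As $z$ runs through an $(n,1/(2r))$-spanning set for $g$, the events $E_z$ cover all outcomes. Such a set therefore has at least $m^{n/2}/2$ elements. Hence $h(g)\ge\frac12\log m$ for every $m$, and $h(f)=\infty$.
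\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The first assertion is Proposition~\ref{P:infinite}. In the remaining cases $X$ has no free arc or satisfies (L). If it has no free arc, apply Proposition~\ref{P:exact}. If it is a graph, then it is totally regular and has a non-disconnecting free arc, so $\IED(X)=0$ by \cite[Main Theorem]{Sp1}; see also \cite{ARR}. Otherwise Proposition~\ref{P:L} gives exact maps of arbitrarily small entropy, and their periodic points are dense by Theorem~\ref{T:DSS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Exact maps are mixing. So the first assertion follows from Theorem~\ref{T:B}, unless $X$ has a free arc and a non-empty open set with only countably many local cut points. Such an open set contains no free arc. In this case Proposition~\ref{P:mixing} gives mixing maps of arbitrarily small entropy, and their periodic points are dense by Theorem~\ref{T:DSS}.

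The infimum is attained on the circle by an irrational rotation, and on continua without free arcs by the mixing map from Proposition~\ref{P:mixing}. In every other case Theorem~\ref{T:DSS} shows that it is not attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
Total regularity means that each point has arbitrarily small neighborhoods whose boundaries are finite and avoid a prescribed countable set. Dendrites have this property, and it implies local connectedness (see \cite{Sp1}). Suppose that a non-empty connected open set $U$ contains only countably many local cut points. Then the boundary of a suitable small neighborhood is a finite set which disconnects $U$ and contains no local cut point. This is impossible. So $X$ satisfies (L), and Theorem~\ref{T:B} applies.
\end{proof}

\end{document}
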